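\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sheaf}[1]{\mathscr{#1}}
\newcommand{\sL}{\sheaf{L}}
\newcommand{\sH}{\sheaf{H}}
\newcommand{\sN}{\sheaf{N}}
\newcommand{\OO}{\sheaf{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Bp}{\mathbf{B}_+}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\ord}{ord}

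\title{A relative Hilbert--Mumford criterion without ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a numerical criterion for GIT (semi-)stability with respect to a
relatively nef invertible sheaf, for an equivariant proper morphism
$X\to\Spec A$ and a geometrically reductive group scheme over any ring. The
Hilbert--Mumford inequality has to be strict whenever the limit point lies in the
null locus of the sheaf. For noetherian $A$ one tests with one parameter
subgroups, and no field extension is needed. For arbitrary $A$ one allows
exponents in ordered groups. A version with a correction term holds for every
linearized invertible sheaf. Examples show that these modifications of the
classical criterion are necessary.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert--Mumford criterion turns a question about invariant sections into a
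computation of weights. Mumford defines (semi-)stable points for any linearized
invertible sheaf \cite[Def.~1.7]{GIT}, but his criterion in terms of one
parameter subgroups ($1$-PS) \cite[Theorem 2.1]{GIT} concerns ample sheaves on
projective schemes. Gulbrandsen, Halle and Hulek \cite{GHH} extended it to
equivariant projective morphisms $X\to\Spec A$. In their theorem the group is
linearly reductive over a field, the sheaf is ample and $A$ is noetherian. Unless
$A$ is of finite type, it requires $1$-PSs over all extensions of the field of
the point.

Our aim is to remove these restrictions, ampleness above all. Let
$f\colon X\to S=\Spec A$ be proper, and let $\sL$ be an invertible sheaf which is
nef on every fibre. Its \emph{null locus} $\Null(\sL)\subset X$ is the union of
all integral closed subschemes $V$ of fibres of $f$ with
$\sL^{\dim V}\cdot V=0$. As in \cite{GHH}, we let $\mu(\lambda,p)$ be minus the
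weight of $\lambda$ on the fibre of $\sL$ at
$p_0=\lim_{t\to0}\lambda(t)\cdot p$, and put $\mu(\lambda,p)=\infty$ if there is
no limit.

\begin{theorem}\label{thm:main}
Let $G$ be a geometrically reductive group scheme over a ring $k$, and let
$f\colon X\to\Spec A$ be a proper equivariant morphism, where $A$ is noetherian
or finitely generated over $k$. Let $\sL$ be a $G$-linearized invertible sheaf,
nef on the fibres of $f$. Let $F$ be a perfect field and $p\in X(F)$.
\begin{enumerate}
\item Suppose $F$ is algebraically closed. Then $p$ is stable if and only if
$p\notin\Null(\sL)$ and $\mu(\lambda,p)>0$ for every nontrivial $1$-PS
$\lambda$ of $G_F$.
\item The point $p$ is semi-stable if and only if every $1$-PS $\lambda$ of
$G_F$, including the trivial one, satisfies $\mu(\lambda,p)\ge0$, with strict
inequality whenever the limit $p_0$ exists and lies in $\Null(\sL)$.
\end{enumerate}
\end{theorem}

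An ample sheaf has empty null locus, so we obtain the following strengthening of
the main theorem of \cite{GHH}.

\begin{corollary}
Suppose in addition that $\sL$ is ample and $F$ is algebraically closed. Then $p$
is stable (resp.\ semi-stable) if and only if $\mu(\lambda,p)>0$ (resp.\ $\ge0$)
for every nontrivial $1$-PS defined over $F$ itself.
\end{corollary}

One would like to drop the two remaining hypotheses, on $A$ and on $\sL$. Taken
literally the theorem then fails, but in both cases we find a correct
replacement. For an arbitrary ring $A$ it holds once the exponents of $\lambda$
may lie in any totally ordered group (Theorem \ref{thm:nef}), and all finitely
generated ordered groups are needed. For an arbitrary sheaf $\sL$, one has to
compare $\mu$ with the orders of vanishing of sections along the arc
$\lambda(t)\cdot p$. This leads to a criterion on any quasi-compact separated
scheme (Theorem \ref{thm:general}). Here integral exponents are insufficient
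even on smooth complex projective varieties.

The difficulty is that the section ring of a nef sheaf need not be finitely
generated. We therefore work from the start with arbitrary affine $G$-schemes,
and deduce a criterion for them from Kempf's theorem \cite{Kem} by a compactness
argument on the group. We then show that for a nef sheaf the orders of vanishing
are negligible compared with $\mu$, unless a coarsening of $\lambda$ has weight
zero and limit in the null locus. Only at the end do we return to integral
exponents.

Several extensions of the criterion are known. Seshadri \cite{Ses} treats
reductive group schemes acting trivially on the base. Halpern-Leistner \cite{HL}
and Heinloth \cite{Hei} formulate the criterion on algebraic stacks, and
degenerations with several parameters appear in \cite{HL}. Hamilton, Hoskins and
Jackson \cite{HHJ} treat projective-over-affine morphisms between schemes of
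finite type over an algebraically closed field, with a relatively ample sheaf.
For linearly reductive $G$ and ample $\sL$, the finiteness theorem
\cite[Theorem A.1]{AHR} offers another route to removing the field extension.
Beyond the ample case, Ressayre \cite{Res} uses the criterion for semi-ample
sheaves, with a weaker notion of semi-stability. Hausen
\cite[Theorem 4.1]{Hau} reduces semi-stability on normal varieties to a maximal
torus, as we do in the first step of Proposition \ref{prop:affine}, and Zhang
\cite{Zha} proves such a reduction for general good quotients. These reductions
do not describe the semi-stable locus by weights. We know of no earlier
numerical criterion for nef sheaves, even on complex projective varieties.

The null locus enters through Nakamaye's theorem \cite{Nak}. That theorem was
extended to projective schemes over a field in \cite{CMM,Bir}, and to projective
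morphisms of noetherian schemes by Ushiro \cite{Ush}, after work of Stigant
\cite{Sti}. We need it in a fibrewise form for proper morphisms over any ring,
and include a proof along the lines of Birkar's \cite{Bir}.

The paper is organized as follows. Section \ref{sec:GIT} recalls
(semi-)stability, and Section \ref{sec:statement} states the two general
criteria. Section \ref{sec:geometric} proves the criterion for arbitrary
sheaves. Section \ref{sec:nef} concerns nef sheaves and involves no group
action. The numerical criterion is proved in Section \ref{sec:proof}, and
Section \ref{sec:examples} contains the examples.

\subsection{Notation and preliminaries}

Throughout, $k$ is a commutative ring and $G$ is a flat, affine, finitely
presented group scheme over $k$ which is \emph{geometrically reductive}
\cite{Alp}: for every surjection $B\to C$ of $k$-algebras with $G$-action, each
element of $C^G$ has a positive power in the image of $B^G$. Examples are
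linearly reductive groups over a field and reductive group schemes over any ring
\cite[Theorem 9.7.5]{Alp}. The property is stable under base change. Over a
perfect field it means that $G^0_{\mathrm{red}}$ is reductive \cite{Wat}.

We use the following facts about a nef sheaf $\sL$.
\begin{itemize}
\item[(N1)] On a proper scheme over a field, $\sL^{\dim V}\cdot V\ge0$ for all
subvarieties $V$, and the product of $\sL$ with an ample sheaf is ample
(Kleiman; see \cite[VI.2]{Kol}). We call $V$ \emph{null} if equality holds.
\item[(N2)] If $\sheaf F$ is coherent on such a scheme, with support of dimension
at most $d$, then $h^i(\sheaf F\otimes\sL^m)=O(m^{d-1})$ for $i>0$, and
$h^0(\sheaf F\otimes\sL^m)=(\sL^d\cdot\sheaf F)m^d/d!+O(m^{d-1})$
\cite[VI.2.15]{Kol}.
\item[(N3)] Let $X$ be projective over a noetherian ring, $\sH$ ample and
$\sheaf F$ coherent. There is $n_0$ such that
$H^1(X,\sheaf F\otimes\sH^n\otimes\sL)=0$ for all $n\ge n_0$ and all fibrewise
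nef $\sL$ \cite[Theorem 1.5]{Kee}.
\end{itemize}
Also, for a proper morphism to a noetherian scheme, a sheaf which is ample on a
fibre is ample over a neighbourhood of the base point \cite[III, 4.7.1]{EGA}.

\section{Stable and semi-stable points}\label{sec:GIT}

Let $X$ be a quasi-compact separated $k$-scheme with a $G$-action and a
$G$-linearized invertible sheaf $\sL$.

\begin{definition}[{\cite[Def.~1.7]{GIT}, as used in \cite{GHH}}]
A field valued point $p$ of $X$ is \emph{semi-stable} if there is
$\sigma\in H^0(X,\sL^n)^G$, $n>0$, whose non-vanishing locus $X_\sigma$ is affine
and contains $p$. It is \emph{stable} if $\sigma$ can be chosen so that all
geometric points of $X_\sigma$ have finite stabilizer and closed orbit in
$X_\sigma$.
\end{definition}

The \emph{augmented base locus} $\Bp(\sL)$ is the complement of the union of all
affine open subsets of the form $X_s$, where $s\in H^0(X,\sL^n)$, $n>0$, need not
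be invariant.

An invariant closed subset $Z$ of an affine $G$-scheme $\Spec B$ is always
defined by a $G$-stable ideal, namely that of the schematic image of
$G\times Z_{\mathrm{red}}$. This observation, credited to Rydh in \cite{GHH},
uses only that $G$ is flat and affine. The next lemma is a form of the usual
separation property of invariants; compare \cite{Ses,Alp}.

\begin{lemma}\label{lem:separate}
Let $Y=\Spec B$ be an affine $G$-scheme, $I\subset B$ a $G$-stable ideal and
$y\in Y(F)$ a field valued point. If the closure of $G\cdot y$ in $Y_F$ does not
meet $V(I)_F$, then $\sigma(y)\ne0$ for some $\sigma\in I^G$.
\end{lemma}

\begin{proof}
Choose a surjection $P\to F$ from a polynomial ring over $k$, in possibly
infinitely many variables. Let $J$ be the kernel of the map
$B_P=B\otimes_kP\to F[G]$ given by the orbit of $y$. It is $G$-stable, and
$I_P+J=B_P$ by assumption. Thus $B_P\to B_P/I_P\times B_P/J$ is surjective. The
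invariant element $(0,1)$ equals all its powers, so it lifts to an invariant
$\tau\in I\otimes_kP$ with $\tau(y)=1$. The coefficients of $\tau$ in the
monomial basis of $P$ lie in $I^G$, and one of them is nonzero at $y$.
\end{proof}

\section{The numerical criterion --- statement}\label{sec:statement}

Let $F$ be a field over $k$ and $\Gamma$ a totally ordered abelian group. Write
$F[\Gamma]=\bigoplus_{\chi\in\Gamma}Ft^\chi$ for the group algebra,
$D_\Gamma=\Spec F[\Gamma]$ for the diagonalizable group, and $K_\Gamma$ for its
function field. The lowest exponent defines a valuation $\ord$ on $K_\Gamma$,
with valuation ring $\fo_\Gamma$ and residue field $F$.

\begin{definition}
A \emph{$\Gamma$-PS} is a homomorphism $\lambda\colon D_\Gamma\to G_F$. Its
generic point is denoted $\lambda(t)\in G(K_\Gamma)$. We say that $\lambda$
\emph{has a limit} at $p\in X(F)$ if $\lambda(t)\cdot p$ extends to a morphism
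$\gamma\colon\Spec\fo_\Gamma\to X$. The limit $p_0\in X(F)$ is the restriction of
$\gamma$ to the closed point. A \emph{generalized $1$-PS} is a $\Gamma$-PS for
some $\Gamma$.
\end{definition}

Since $G$ is of finite type, $\lambda$ comes from a finitely generated subgroup
$\Gamma'\subset\Gamma$. As $\fo_\Gamma\cap K_{\Gamma'}=\fo_{\Gamma'}$, replacing
$\Gamma$ by $\Gamma'$ does not affect limits. So we may assume that $D_\Gamma$ is
a split torus when convenient.

On an affine $G_F$-scheme $\Spec B$, a $\Gamma$-PS induces a grading
$B=\bigoplus B_\chi$, with $b(\lambda(t)\cdot y)=t^\chi b(y)$ for $b\in B_\chi$.
The limit at $y$ exists if and only if $B_\chi$ vanishes at $y$ for all $\chi<0$.
It is then fixed by $\lambda$, so it has infinite stabilizer if $\lambda$ is
nontrivial.

Let $\LL=\Spec\Sym\sL$, and let $\LL^\times$ be the complement of the zero
section. Sections of $\sL^n$ are functions on $\LL$. Fix a lift
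$\tilde p\in\LL^\times(F)$ of $p$.

\begin{definition}
If the limit $p_0$ exists and $\ell$ generates $\sL$ near $p_0$, put
\[
\mu(\lambda,p)=-\ord\ell(\lambda(t)\cdot\tilde p)\in\Gamma .
\]
Otherwise put $\mu(\lambda,p)=\infty$.
\end{definition}

Thus $t^{\mu}\lambda(t)\cdot\tilde p$ has a limit in $\LL^\times$, on which
$\lambda$ acts with weight $-\mu$. For $\Gamma=\ZZ$ we recover the invariant of
\cite{GHH}. For $s\in H^0(X,\sL^n)$ put $\ord_\gamma(s)=\ord\gamma^*(s/\ell^n)$,
which is nonnegative and possibly infinite. Then
\begin{equation}\label{eq:key}
\ord s(\lambda(t)\cdot\tilde p)=\ord_\gamma(s)-n\,\mu(\lambda,p).
\end{equation}

\begin{theorem}\label{thm:nef}
Both parts of Theorem \ref{thm:main} hold for an arbitrary $k$-algebra $A$,
provided that $\lambda$ ranges over generalized $1$-PSs of $G_F$.
\end{theorem}

For general $X$ and $\sL$, we say that $\lambda$ \emph{has a pole} at $p$ if
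$\ord s(\lambda(t)\cdot\tilde p)<0$ for some $s\in H^0(X,\sL^n)$, $n\ge0$.

\begin{theorem}\label{thm:general}
Let $X$ be a quasi-compact separated $G$-scheme, $\sL$ any $G$-linearized
invertible sheaf, $F$ a perfect field and $p\in X(F)$.
\begin{enumerate}
\item Suppose $F$ is algebraically closed. Then $p$ is stable if and only if
$p\notin\Bp(\sL)$ and every nontrivial $\RR$-PS of $G_F$ has a pole at $p$.
\item The point $p$ is semi-stable if and only if every generalized $1$-PS
$\lambda$ of $G_F$ either has a pole at $p$, or satisfies $\mu(\lambda,p)=0$ and
$p_0\notin\Bp(\sL)$.
\end{enumerate}
\end{theorem}

Suppose that $f\colon X\to\Spec A$ is proper and equivariant. If
$\mu(\lambda,p)=\infty$, then $\lambda$ has no limit at $f(p)$ by the valuative
criterion, so an element of $A$ produces a pole. If $\mu$ is finite, then by
\eqref{eq:key} there is a pole exactly when $\ord_\gamma(s)<n\mu(\lambda,p)$ for
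some $s$ of degree $n>0$. For real exponents this reads
\begin{equation}\label{eq:corrected}
\mu(\lambda,p)>\ord_\gamma\|\sL\|:=\inf_{n>0,\ s\in H^0(X,\sL^n)}
\ord_\gamma(s)/n .
\end{equation}
So the weight is corrected by an asymptotic order of vanishing.

\section{Geometric criteria}\label{sec:geometric}

We use two classical results. Let a connected reductive group $H$ over a perfect
field $F$ act on an affine scheme $Y$ of finite type, and let $y\in Y(F)$.
\begin{itemize}
\item[(K1)] If the closure of $H\cdot y$ meets a closed invariant subscheme $Z$,
then some $1$-PS defined over $F$ has a limit at $y$ lying in $Z$
\cite[Theorem 4.2, Cor.~4.3]{Kem}.
\item[(K2)] If $F$ is algebraically closed and no nontrivial $1$-PS has a limit
at $y$, then the orbit map $H\to Y$ is finite. This follows from
\cite[Theorem 2.1, Prop.~2.2, App.~2A]{GIT} by embedding $Y$ in a representation.
\end{itemize}
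We first remove the finite type hypothesis.

\begin{proposition}\label{prop:affine}
Let $F$ be a perfect field, $Y=\Spec B$ any affine $G_F$-scheme and $y\in Y(F)$.
\begin{enumerate}
\item If $I\subset B$ is a $G$-stable ideal and the closure of $G\cdot y$ meets
$V(I)$, then some generalized $1$-PS has a limit at $y$ lying in $V(I)$.
\item If $F$ is algebraically closed and no nontrivial $\RR$-PS has a limit at
$y$, then $y$ has closed orbit and finite stabilizer.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H=(G_F)^0_{\mathrm{red}}$, and let $T\subset H$ be a maximal split torus with
character group $\Lambda$. Write $B=\bigoplus_{\chi\in\Lambda}B_\chi$. Every
$1$-PS is conjugate into $T$ under $H(F)$. The algebra $B$ is the filtered union
of its finitely generated $H$-stable subalgebras $B'$.

(1) Over an algebraic closure, $G\cdot y$ is a finite union of translates of
$H\cdot y$. Hence the closure of $H\cdot y$ meets $V(I)$, and the same holds for
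the image of $y$ in $\Spec B'$ and the ideal $I\cap B'$. Put
\[
C(B')=\{h\in H(F)\mid (I\cap B')^T\text{ vanishes at }h\cdot y\}.
\]
This set is nonempty: if $\lambda$ is given by (K1) for $B'$, it contains any $h$
such that $h\lambda h^{-1}$ factors through $T$. The sets $C(B')$ form a
decreasing filtered family of closed subsets of the noetherian space $H(F)$, so
they have a common point. After conjugating $T$, we may thus assume that $I^T$
vanishes at $y$.

Let $M\subset\Lambda$ be the monoid of those $\chi$ for which $B_\chi$ does not
vanish at $y$. Let $\Gamma$ be $\Lambda/(M\cap-M)$ modulo torsion. If
$\chi\in M$ maps to zero in $\Gamma$, then $-n\chi\in M$ for some $n>0$, and so
$-\chi=-n\chi+(n-1)\chi\in M$. Applying this to a sum of two elements of $M$, we
see that the image $\overline M\subset\Gamma$ satisfies
$\overline M\cap-\overline M=0$. By Zorn's lemma $\overline M$ lies in a maximal
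submonoid $P$ with $P\cap-P=0$. If neither $\chi$ nor $-\chi$ were in $P$, then
maximality would put positive multiples of both in $P$, which is impossible in a
torsion free group. So $P$ defines a total order on $\Gamma$.

The map $\Lambda\to\Gamma$ defines a $\Gamma$-PS of $T$. It has a limit at $y$
since $\overline M\ge0$. Let $b\in I\cap B_\chi$ with $b(y)\neq0$. Then
$-\chi\notin M$, because $I^T$ vanishes at $y$. Hence $\chi$ has positive image
in $\Gamma$, and $b$ vanishes at the limit. So the limit lies in $V(I)$.

(2) Let $h\in H(F)$. By assumption, every nonzero linear form $\Lambda\to\RR$ is
negative on the weight of some $T$-eigenfunction which is nonzero at $h\cdot y$.
By compactness of the unit sphere, finitely many eigenfunctions suffice for all
linear forms. They also serve for all $h$ in a Zariski neighbourhood, so one
finite set suffices for all of $H(F)$. Choose $B'$ containing this set. Then no
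nontrivial $1$-PS has a limit at the image of $y$ in $\Spec B'$. By (K2), $F[H]$
is finite over $B'$, hence over $B$. Therefore the orbit map
$(G_F)_{\mathrm{red}}\to Y$ is finite, which gives the claim.
\end{proof}

Now let $X$ and $\sL$ be as in Theorem \ref{thm:general}. Put
\[
R=\bigoplus_{n\ge0}H^0(X,\sL^n)=H^0(\LL,\OO_\LL),\qquad X^*=\Spec R,
\]
and let $q\colon\LL\to X^*$ be the canonical map. It is equivariant for
$G\times\Gm$, where $\Gm$ scales the fibres of $\LL$.

\begin{lemma}\label{lem:cone}
There is a homogeneous $G$-stable ideal $I\subset R_+$ such that
$U=X^*\setminus V(I)$ has the following properties. For $s\in R_n$, $n>0$, we
have $D(s)\subset U$ if and only if $X_s$ is affine. The set $q^{-1}(U)$ is the
part of $\LL^\times$ over $X\setminus\Bp(\sL)$, and it maps isomorphically to
$U$. In particular $\Bp(\sL)$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $U$ be the largest open subset of $X^*\setminus V(R_+)$ over which $q$ is an
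isomorphism. Its formation commutes with fppf base change, so it is invariant
under $G\times\Gm$. Its complement is therefore defined by a homogeneous
$G$-stable ideal, which we may intersect with $R_+$.

The scheme $q^{-1}(D(s))$ is the $\Gm$-torsor $\LL^\times|_{X_s}$, and its ring of
functions is $R_s$. So $D(s)\subset U$ if and only if this torsor is affine. By
Serre's criterion this happens if and only if $X_s$ is affine, since a
quasi-coherent sheaf on $X_s$ is a summand of the direct image of its pullback.
As $U$ is covered by such sets $D(s)$, the rest follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $p^*=q(\tilde p)$. A generalized $1$-PS $\lambda$ has no pole at $p$ if and
only if it has a limit at $p^*$ in $X^*$. By Lemma \ref{lem:cone}, it has a limit
in $U$ if and only if $\mu(\lambda,p)=0$ and $p_0\notin\Bp(\sL)$. So the
condition in (2) says that no limit of $p^*$ lies in $V(I)$.

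(2) Let $\sigma$ be a section showing that $p$ is semi-stable. It is a nonzero
constant on the orbit of $p^*$, so every limit lies in $D(\sigma)\subset U$.
Conversely, if no limit lies in $V(I)$, then the closure of $G\cdot p^*$ misses
$V(I)_F$ by Proposition \ref{prop:affine}(1). Lemma \ref{lem:separate} gives
$\sigma\in I^G$ with $\sigma(p^*)\neq0$, which we may take homogeneous. It has
positive degree, and $X_\sigma$ is affine by Lemma \ref{lem:cone}.

(1) Let $\sigma$ be a section showing that $p$ is stable. Then
$p\notin\Bp(\sL)$. If $\lambda$ has no pole, then $p^*$ has a limit in
$D(\sigma)$, so $p$ has a limit in the affine scheme $X_\sigma$. This limit has
finite stabilizer, so $\lambda$ is trivial.

Conversely, assume the condition in (1). By Proposition \ref{prop:affine}(2) the
orbit of $p^*$ is closed in $X^*_F$, and it lies in $U$. As above we find an
invariant $\sigma$ with $X_\sigma$ affine and $p\in X_\sigma$. Suppose an
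$\RR$-PS has a limit at $p$ in $X_\sigma$. Then \eqref{eq:key} for $\sigma$ gives
$\mu=0$, and \eqref{eq:key} for arbitrary $s$ shows that there is no pole. So the
$\RR$-PS is trivial. By Proposition \ref{prop:affine}(2), $p$ has finite
stabilizer and closed orbit in $(X_\sigma)_F$.

The locus $Z\subset X_\sigma$ of points with infinite stabilizer is invariant.
It is closed by semi-continuity of the fibre dimension along the unit section of
the stabilizer scheme \cite[IV, 13.1.3]{EGA}. By Lemma \ref{lem:separate}, some
invariant function on $X_\sigma$ vanishes on $Z$ but not at $p$. For large $m$ we
can write it as $\tau/\sigma^m$ with $\tau$ an invariant section. Then
$X_{\sigma\tau}$ is affine, contains $p$ and has finite stabilizers. No nontrivial
$\RR$-PS can have a limit in it, so all its geometric orbits are closed by
Proposition \ref{prop:affine}(2).
\end{proof}

\section{Nef sheaves}\label{sec:nef}

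In this section $f\colon X\to\Spec A$ is proper and $\sL$ is nef on its fibres.
Part (1) below is our version of Nakamaye's theorem. Part (2) adapts the familiar
fact that nef and big divisors have asymptotic order of vanishing zero.

\begin{proposition}\label{prop:nef}
Let $A$ be any ring.
\begin{enumerate}
\item We have $\Bp(\sL)=\Null(\sL)$.
\item Let $\fo$ be a valuation ring, $\gamma\colon\Spec\fo\to X$ a morphism and
$\varepsilon>0$ an element of the value group. Let $\fp$ be the prime ideal
$\{a\in\fo\mid\ord a>N\varepsilon\text{ for all }N\}$. If
$\gamma(\fp)\notin\Bp(\sL)$, then there are $n>0$ and $s\in H^0(X,\sL^n)$ with
$\ord_\gamma(s)<n\varepsilon$.
\end{enumerate}
\end{proposition}

We start with two remarks. If $x\notin\Bp(\sL)$ and $\sN$ is invertible, then
$\sL^m\otimes\sN$ has a section nonzero at $x$ for arbitrarily large $m$: take a
section of $\sN$ on an affine $X_s\ni x$ and clear denominators. Conversely, if
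$\sH$ is ample and a section $e$ of $\sL^m\otimes\sH^{-1}$, $m>0$, is nonzero at
$x$, then $x\notin\Bp(\sL)$. Indeed, $X_{e^ju}$ is affine for every
$u\in H^0(X,\sH^j)$, $j>0$.

\begin{lemma}\label{lem:big}
Let $A$ be noetherian and $\sH$ ample on $X$. Let $Y$ be a reduced irreducible
component of $X$, with generic point $\eta$, and put $\xi=f(\eta)$. If $Y_\xi$ is
not null, then $\sL^m\otimes\sH^{-1}$ has a section nonzero at $\eta$ for
$m\gg0$.
\end{lemma}

\begin{proof}
We may localize $A$ at $\xi$. Then $Y=Y_\xi$ is a variety in the closed fibre,
say of dimension $d$. Let $\sheaf I$ be its ideal, and let $\sheaf J\subset\OO_X$
be the ideal of sections supported on $Y$. Then $\sheaf J_\eta=\OO_{X,\eta}$, and
$\sheaf Q=\sheaf J/\sheaf I\sheaf J$ has rank one on $Y$. Twist the sequence
\[
0\to\sheaf I\sheaf J\to\sheaf J\to\sheaf Q\to0
\]
by $\sL^m\otimes\sH^{-1}$. The first term has a finite filtration with quotients
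coherent on $Y$, so its $H^1$ has length $O(m^{d-1})$ by (N2). The dimension of
$H^0$ of the last term grows like a positive multiple of $m^d$, and its torsion
subsheaf contributes $O(m^{d-1})$. Hence for large $m$ some section of the middle
term has non-torsion image.
\end{proof}

Let $V$ be a proper variety of dimension $d$ over a field. If some $V_s$ is
affine and nonempty, then $h^0(V,\sL^m)$ grows like $m^d$ along the multiples of
some integer, so $V$ is not null by (N2). With Lemma \ref{lem:big} we obtain:
\begin{equation}\label{eq:null}
V\text{ null}\ \Longrightarrow\ \Bp(\sL|_V)=V,\quad
\text{with equivalence if $V$ is projective.}
\end{equation}
In particular $\Null(\sL)\subset\Bp(\sL)$ over any ring $A$.

\begin{lemma}\label{lem:nakamaye}
If $A$ is noetherian and $X$ is projective, then $\Bp(\sL)=\Null(\sL)$.
\end{lemma}

\begin{proof}
Fix $x\notin\Null(\sL)$ and an ample $\sH$. By noetherian induction we may assume
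that $x\notin\Bp(\sL|_{X'})$ for every closed subscheme $X'\ni x$ whose support is
smaller than $X$. Let $Y$ be a component through $x$, with $\eta$ and $\xi$ as in
Lemma \ref{lem:big}.

We claim that $Y_\xi$ is not null. Suppose it is, and let $d$ be its dimension.
Then $x\ne\eta$. Choose a discrete valuation ring $D$ and a map $\Spec D\to Y$
sending the generic point to $\eta$ and the closed point to $x$. The closure of
$Y_\xi\otimes\operatorname{Frac}D$ in $X\otimes_AD$ is flat over $D$. Its closed
fibre has pure dimension $d$, has degree zero against $\sL^d$, and contains a
point over $x$. By (N1), a component $W$ through that point is null. Let
$V\subset X_{f(x)}$ be the closure of the image of $W$. The map $W\to V$ is affine
and dominant, so $V$ is null by \eqref{eq:null}. As $x\in V$, this is a
contradiction.

Lemma \ref{lem:big} now gives a section $e$ of $\sL^m\otimes\sH^{-1}$ with
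$e(\eta)\ne0$. If $e(x)\neq0$ we are done. Otherwise $x$ lies in the zero scheme
$X_n$ of $e^n$, and $x\notin\Bp(\sL|_{X_n})$ by induction. The annihilators of the
$e^n$ stabilize to an ideal $\sheaf K$. So for large $n$ the ideal of $X_n$ is
isomorphic to $(\OO_X/\sheaf K)\otimes\sH^n\otimes\sL^{-mn}$. By (N3) we can fix
$n$ so large that moreover
\[
H^1\bigl(X,(\OO_X/\sheaf K)\otimes\sH^{n-1}\otimes\sL^{j-mn}\bigr)=0
\quad\text{for all }j\ge mn .
\]
For such $j$, all sections of $\sL^j\otimes\sH^{-1}$ on $X_n$ extend to $X$. For a
suitable $j$ one of them is nonzero at $x$. Hence $x\notin\Bp(\sL)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef} for noetherian $A$]
In (1) let $x$ be a point outside $\Null(\sL)$. In (2) let $x=\gamma(\fp)$, which
is also outside $\Null(\sL)$. Choose a dense affine open $W\ni x$. By Chow's lemma
in the form \cite[Cor.~2.6]{Con}, there is a coherent ideal $\fa$ with
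$V(\fa)\cap W=\emptyset$ whose blow-up $\pi\colon X'\to X$ is projective over
$A$. Let $\sH$ be ample on $X'$, put $\sL'=\pi^*\sL$, and view $x$ as a point of
$X'$.

A subvariety through $x$ of a fibre of $X'$ maps birationally to its image, so
$x\notin\Null(\sL')=\Bp(\sL')$. Hence for some $m>0$ there is a section $e$ of
\[
\fa\OO_{X'}\otimes\sL'^m\otimes\sH^{-1}\subset\sL'^m\otimes\sH^{-1}
\]
with $e(x)\ne0$. We regard it as a section of the larger sheaf. For $N\ge0$, the
sheaf $\sH\otimes\sL'^N$ is ample. Let $u$ be a section of its $j$-th power. For
large $j$ we have $\pi_*(\fa^j\OO_{X'})=\fa^j$ \cite[III, 2.3.1]{EGA}, and thus
\[
e^ju=\pi^*s\quad\text{with}\quad s\in H^0(X,\fa^j\sL^{j(m+N)}).
\]

For (1), take $N=0$ and $u(x)\ne0$. Then $X_s$ contains $x$ and misses $V(\fa)$,
so it is isomorphic to the affine scheme $X'_{e^ju}$.

For (2), note that the generic point of $\Spec\fo$ maps into $W$, so $\gamma$
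lifts to $\gamma'\colon\Spec\fo\to X'$. Since $e(x)\neq0$, we have
$\ord_{\gamma'}(e)\le N\varepsilon$ for some $N\ge0$. Use this $N$, and choose $u$
nonzero at the image of the closed point. Then
\[
\ord_\gamma(s)=j\ord_{\gamma'}(e)\le jN\varepsilon<j(m+N)\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef} in general]
Let $x$ be as before. Let $z\in\Spec A$ be the image of $x$ in (1), and the image
of the closed point of $\Spec\fo$ in (2). A section over the local ring $A_z$ is
a global section divided by an element of $A$ which is nonzero at $z$. If
$X_s\otimes A_z$ is affine, then so is $X_{as}$ for some such element $a$. We may
therefore assume that $A$ is local with closed point $z$.

By \cite[Tag 09ZR]{Stacks}, $X$ is a filtered limit of proper, finitely presented
$A$-schemes $X_i$ along closed immersions. For large $i$ we have $(X_i)_z=X_z$,
and $\sL$ extends to $X_i$. In case (2), an affine open set $X_\tau\ni x$ also
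extends to an affine open set $(X_i)_\tau$. Descend these data to a noetherian
local subring $A_0$ dominated by $A$. We obtain a proper $A_0$-scheme $X_0$ and an
affine morphism $g\colon X\to X_0$ with $\sL=g^*\sL_0$, which is a field extension
on the closed fibres.

The sheaf $\sL_0$ is nef on the closed fibre. On a projective Chow cover of $X_0$
with ample sheaf $\sH$, each $\sH\otimes\sL_0^N$, $N\geq 0$, is then ample on the
closed fibre, and hence ample. So $\sL_0$ is nef on all fibres. In case (1) we
have $g(x)\notin\Null(\sL_0)$, since by (N1) all components of a null variety
remain null after a field extension. In case (2) we have $g(x)\notin\Bp(\sL_0)$ by
construction. Apply the noetherian case to $X_0$ and pull the resulting section
back along $g$.
\end{proof}

\section{The numerical criterion --- proof}\label{sec:proof}

Let $f\colon X\to S=\Spec A$ be proper and equivariant, let $\sL$ be linearized
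and nef on the fibres, and let $p\in X(F)$. We use $\Bp(\sL)=\Null(\sL)$ without
further comment.

\begin{lemma}\label{lem:pole}
Suppose that every generalized $1$-PS with $\mu=0$ at $p$ has its limit outside
$\Null(\sL)$. Then every generalized $1$-PS $\lambda$ with $\mu(\lambda,p)>0$ has
a pole at $p$.
\end{lemma}

\begin{proof}
The case $\mu=\infty$ was noted after Theorem \ref{thm:general}. So let
$\mu=\mu(\lambda,p)$ be a positive element of a finitely generated group $\Gamma$,
and let $\gamma\colon\Spec\fo_\Gamma\to X$ be the arc. Put
\[
\Delta=\{\chi\in\Gamma\mid |\chi|\le N\mu\text{ for some }N\}.
\]
The quotient $\Gamma_1=\Gamma/\Delta$ is ordered, hence free. A splitting
identifies $\Gamma$ with the lexicographic product $\Gamma_1\times\Delta$.
Accordingly $\lambda(t)=\lambda_2(t_2)\lambda_1(t_1)$, for a $\Gamma_1$-PS
$\lambda_1$ and a $\Delta$-PS $\lambda_2$.

Let $\fp\subset\fo_\Gamma$ be the prime ideal attached to $\varepsilon=\mu$ in
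Proposition \ref{prop:nef}(2), and let $\fo'$ be the localization at $\fp$. This
is the valuation ring for the order in $t_1$. It contains $K_\Delta$, which maps
isomorphically to its residue field, and $\fo'\cap K_{\Gamma_1}=\fo_{\Gamma_1}$.

As $t^\mu$ is a unit in $\fo'$, the point $\lambda(t)\cdot\tilde p$ lies in
$\LL^\times(\fo')$. As $\lambda_2(t_2)\in G(K_\Delta)\subset G(\fo')$, so does
$\lambda_1(t_1)\cdot\tilde p$. The latter point is defined over $K_{\Gamma_1}$, so
it lies in $\LL^\times(\fo_{\Gamma_1})$. Thus $\lambda_1$ has a limit $p_1$ at $p$,
and
\[
\mu(\lambda_1,p)=0,\qquad\gamma(\fp)=\lambda_2(t_2)\cdot p_1 .
\]
By assumption $p_1\notin\Bp(\sL)$, and by invariance $\gamma(\fp)\notin\Bp(\sL)$.
Proposition \ref{prop:nef}(2) gives $s\in H^0(X,\sL^n)$ with
$\ord_\gamma(s)<n\mu$. By \eqref{eq:key} this is a pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Let $\sigma\in H^0(X,\sL^n)^G$ show that $p$ is semi-stable, and suppose $\lambda$
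has a limit $p_0$. By \eqref{eq:key},
\[
n\mu(\lambda,p)=\ord_\gamma(\sigma)\ge0 .
\]
If equality holds, then $p_0\in X_\sigma$, so $p_0\notin\Null(\sL)$. If $\sigma$
even shows that $p$ is stable, then $p_0\in X_\sigma$ forces $\lambda$ to be
trivial. This proves ``only if'' in both parts.

Conversely, either numerical condition implies the hypothesis of Lemma
\ref{lem:pole}. That lemma then yields the corresponding condition of Theorem
\ref{thm:general}.
\end{proof}

It remains to pass to integral exponents.

\begin{lemma}\label{lem:integral}
Let $A$ be noetherian or finitely generated over $k$, and let $\lambda$ be a
$\Gamma$-PS of $G_F$ with limit $p_0$ at $p$. Then there is a $1$-PS $\lambda'$ of
$G_F$, nontrivial if $\lambda$ is, with the same limit, such that
$\mu(\lambda',p)$ and $\mu(\lambda,p)$ have the same sign (positive, zero or
negative).
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is finitely generated. Let $C$ be the image of the map
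$A\otimes_kF\to F[\Gamma]$ given by $\lambda(t)\cdot f(p)$. We claim that $C$ is a
finitely generated $F$-algebra.

To see this, we may assume that $A$ is noetherian and $F$ is algebraically closed.
Let $\kappa\subset F$ be the fraction field of the image of $k$. There are a
finite extension $\kappa'\subset F$ of $\kappa$ and a split torus
$T\subset G_{\kappa'}$ such that $T_F$ is a maximal torus of $G_F$. The ring
$A\otimes_k\kappa'$ is noetherian, being finite over a localization of a quotient
of $A$. A noetherian ring graded by $\ZZ^r$ is finitely generated over its part of
degree zero \cite[Theorem 1.1]{GY}. Hence $A\otimes_k\kappa'$, and so also
$A\otimes_kF$, is finitely generated over its $T$-invariants. The same then holds
for every $G(F)$-conjugate of $T_F$. One of these conjugates contains the image of
$\lambda$, and its invariants map to constants in $C$. This proves the claim.

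The orbit map of $\lambda$ and the arc $\gamma$ thus factor through the scheme
$X\otimes_AC$, which is of finite type over $F$. In it choose an affine
neighbourhood $W=\Spec F[b_1,\dots,b_m]$ of $p_0$, with a generator $\ell$ of
$\sL|_W$. There are $g,g_0,\dots,g_m\in F[\Gamma]$, $g\neq0$, such that the orbit
map sends the open set $g\ne0$ into $W$, and
\[
\ell(\lambda(t)\cdot\tilde p)=g_0/g,\qquad b_i(\lambda(t)\cdot p)=g_i/g .
\]
Let $E\subset\Gamma$ be the finite set consisting of $0$, the exponents occurring
in these polynomials, and, if $\lambda$ is nontrivial, a nonzero exponent
occurring in the image of $F[G]\to F[\Gamma]$.

No nonempty sum of positive elements of $\Gamma$ is zero. So the convex hull of
the positive differences of elements of $E$ does not contain $0$, and some
homomorphism $\varphi\colon\Gamma\to\ZZ$ is strictly increasing on $E$. Define
$\lambda'$ by substituting $t^{\varphi(\chi)}$ for $t^\chi$ in $\lambda$. It is
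nontrivial if $\lambda$ is. The substitution does not annihilate $g$. For each of
the fractions $g_i/g$ it preserves the sign of the order and the leading
coefficient. Hence the limit and the sign of $\mu$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A generalized $1$-PS which violates one of the numerical conditions has a limit at
$p$. By Lemma \ref{lem:integral}, an ordinary $1$-PS over $F$ violates the same
condition. Now apply Theorem \ref{thm:nef}.
\end{proof}

\section{Examples}\label{sec:examples}

Two of the examples are bundles $X=\PP(\bigoplus\sN_i)$ of rank one quotients,
with $\sL=\OO(1)$, where a torus $D_\Lambda$ acts with weight $w_i$ on the
invertible sheaf $\sN_i$. A $\Gamma$-PS is then a homomorphism
$\varphi\colon\Lambda\to\Gamma$. At a point $p$ with all fibre coordinates
nonzero, $\mu=-\min_i\varphi(w_i)$.

\subsection{A nef sheaf which is not semi-ample}

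Let $E$ be a complex elliptic curve, $\sN_0$ a non-torsion sheaf of degree $0$
and $\sN_1$ a sheaf of degree $1$. On $X=\PP(\sN_0\oplus\sN_1)$, the sheaf $\sL$
is the standard example of a nef and big sheaf which is not semi-ample. Its null
locus is the section $\PP(\sN_0)$. Let $p$ lie on neither of the two sections.

If $\Gm$ acts with weights $(-1,1)$, then $p$ is stable by Theorem
\ref{thm:main}. If it acts with weights $(0,1)$, then $\mu(\lambda,p)\ge0$ for all
$\lambda$, although $H^0(X,\sL^n)^G=H^0(E,\sN_0^n)=0$ for all $n>0$. The theorem
detects this, since $\lambda(t)=t$ has $\mu=0$ and limit in $\PP(\sN_0)$.

Replacing $\sN_0$ by $\OO_E$ changes no numerical data, but creates an invariant
section $\sigma$ with $\sigma(p)\ne0$ and $X_\sigma$ not affine. So without the
affineness condition in Mumford's definition, no numerical criterion could exist
for nef sheaves.

\subsection{A non-noetherian base}

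Let $\Gamma\neq0$ be any finitely generated ordered group. Let $G=D_\Gamma$ act on
$X=S=\Spec F[\Gamma_{\ge0}]$, and let $p$ be the point where every $t^\chi$ equals
$1$. Let $\sL$ be trivial, with a generator whose weight $\chi_0>0$ lies in the
smallest nonzero convex subgroup of $\Gamma$. All sections of $\sL^n$, $n>0$, have
positive weights, so $p$ is not semi-stable.

A homomorphism $\varphi\colon\Gamma\to\Gamma'$ has a limit at $p$ if and only if
it is order preserving. Its kernel is then convex, and $\mu=-\varphi(\chi_0)$.
Hence $\mu<0$ exactly when $\varphi$ is an embedding of ordered groups. So every
finitely generated ordered group is needed in Theorem \ref{thm:nef}. If $\Gamma$
has rank at least two, no $1$-PS over any extension field destabilizes $p$.

\subsection{A sheaf which is not nef}

We use Cutkosky's method \cite{Cut}. Let $E$ be a complex elliptic curve.
Symmetric integral $2\times2$ matrices give invertible sheaves on $E^2$, in an
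additive way. The sheaf is ample if the matrix is positive definite, and has no
nonzero section if the matrix has a negative eigenvalue.

Let $\Lambda=\ZZ[\sqrt2]\subset\RR$, with conjugation $\alpha\mapsto\alpha'$. To
$\alpha=a+b\sqrt2$ attach the matrix
$\left(\begin{smallmatrix}a+b&b\\b&a-b\end{smallmatrix}\right)$, whose eigenvalues
are $\alpha$ and $\alpha'$. For $v=(\alpha,\beta)\in\Lambda^2$, let $\sN_v$ be the
exterior product on $E^4$ of the two corresponding sheaves, and put
$w(v)=\alpha+\sqrt2\beta\in\Lambda$. Let
\[
v_1,v_2=(1\pm\sqrt2,0),\qquad v_3,v_4=(0,1\pm\sqrt2),\qquad
X=\PP\Bigl(\bigoplus_i\sN_{v_i}\Bigr).
\]
The torus $G=D_\Lambda\cong\Gm^2$ acts with weights $w_i=w(v_i)$. Let $p$ have all
fibre coordinates nonzero.

The space $H^0(X,\sL^n)$ is the sum of the spaces $H^0(E^4,\sN_v)$, of weight
$w(v)$, where $v=\sum c_iv_i$ with $c_i\ge0$ and $\sum c_i=n$. For a nonzero
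summand with $n>0$ we have $\alpha,\beta\ge0$ and $v\neq0$, so $w(v)>0$. Thus there
are no invariant sections of positive degree, and $p$ is not semi-stable.

Now suppose $\alpha,\alpha',\beta,\beta'>0$. Then $\sN_v$ is ample, and
$2v=\sum c_iv_i$ with integers $c_i>0$. So there is a section $s$, whose weight is
a positive multiple of $w(v)$, such that $X_s$ is affine and contains $p$. In
particular $p\notin\Bp(\sL)$. Write a nonzero $\varphi\colon\Lambda\to\ZZ$ as
$\varphi(w)=cw+c'w'$ with $c,c'\in\RR$. Here $c'\neq0$, as $\sqrt2$ is irrational.
Then
\[
\varphi(w(v))=c(\alpha+\sqrt2\beta)+c'(\alpha'-\sqrt2\beta').
\]
This is negative for a suitable $v$, because the rays through the points
$(\alpha,\alpha',\beta,\beta')$ are dense in the positive orthant.

Hence every nontrivial $1$-PS has a pole at $p$, that is, it satisfies
\eqref{eq:corrected}. So integral exponents do not suffice in either part of
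Theorem \ref{thm:general}, even for a smooth projective variety. Moreover
$w_1+3w_2+2w_4=0$, so $\mu>0$ for every nontrivial generalized $1$-PS. Nefness
therefore cannot be dropped from Theorems \ref{thm:main} and \ref{thm:nef}, even
with $\Bp(\sL)$ in place of the null locus.

\subsection{The group and the field}

Let $G$ be a smooth connected affine group over an algebraically closed field,
with nontrivial unipotent radical $G_u$. On $X=S=G/G_u$, with $\sL$ trivial, no
nontrivial $1$-PS has a limit, yet all stabilizers are infinite. So Theorem
\ref{thm:main}(1) fails for every such group.

Finally, let $F$ have characteristic $2$, and let $a\in F$ be a non-square. The
binary form $x^2-ay^2$ is unstable for $\mathrm{SL}_2$. Its double root is not
$F$-rational, so no $1$-PS over $F$ destabilizes it. This well known example shows
that Theorem \ref{thm:main}(2) needs $F$ to be perfect.

\begin{thebibliography}{99}

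\bibitem{Alp} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive
group schemes}, Algebr. Geom. 1 (2014).

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem
for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem{Bir} C.~Birkar, \emph{The augmented base locus of real divisors over
arbitrary fields}, Math. Ann. 368 (2017).

\bibitem{CMM} P.~Cascini, J.~McKernan and M.~Musta\c{t}\u{a}, \emph{The augmented
base locus in positive characteristic}, Proc. Edinb. Math. Soc. 57 (2014).

\bibitem{Con} B.~Conrad, \emph{Deligne's notes on Nagata compactifications},
J. Ramanujan Math. Soc. 22 (2007).

\bibitem{Cut} S.~D.~Cutkosky, \emph{Zariski decomposition of divisors on algebraic
varieties}, Duke Math. J. 53 (1986).

\bibitem{GY} S.~Goto and K.~Yamagishi, \emph{Finite generation of Noetherian
graded rings}, Proc. Amer. Math. Soc. 89 (1983).

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique},
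Publ. Math. IH\'ES (1960--1967).

\bibitem{GHH} M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek, \emph{A relative
Hilbert--Mumford criterion}, Manuscripta Math. 148 (2015), arXiv:1404.7267.

\bibitem{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli
theory}, arXiv:1411.0627.

\bibitem{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative geometric
invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Hau} J.~Hausen, \emph{Geometric invariant theory based on Weil divisors},
Compos. Math. 140 (2004).

\bibitem{Hei} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks
and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom.
Alg\'ebrique 1 (2017).

\bibitem{Kee} D.~S.~Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra
259 (2003).

\bibitem{Kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math.
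108 (1978).

\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant
theory}, third edition, Springer, 1994.

\bibitem{Nak} M.~Nakamaye, \emph{Stable base loci of linear series}, Math. Ann.
318 (2000).

\bibitem{Res} N.~Ressayre, \emph{Geometric invariant theory and the generalized
eigenvalue problem}, Invent. Math. 180 (2010).

\bibitem{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base},
Adv. Math. 26 (1977).

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Sti} L.~Stigant, \emph{The augmented base locus in mixed characteristic},
arXiv:2103.11980.

\bibitem{Ush} Y.~Ushiro, \emph{Relative augmented base loci on noetherian
schemes}, arXiv:2306.07127.

\bibitem{Wat} W.~C.~Waterhouse, \emph{Geometrically reductive affine group
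schemes}, Arch. Math. 62 (1994).

\bibitem{Zha} X.~Zhang, \emph{A Hilbert--Mumford theorem for good quotients},
arXiv:2612.01259.

\end{thebibliography}

\end{document}
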